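\documentclass[12pt]{article}
\usepackage[letterpaper, total={7in, 9in}]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathtools,hyperref}

\def\I{\mathcal{I}}
\def\J{\mathcal{J}}
\def\U{\mathcal{U}}
\def\C{\mathcal{C}}
\def\D{\mathcal{D}}
\def\HH{\mathcal{H}}
\def\E{\mathbb{E}}
\DeclareMathOperator{\mis}{mis}
\DeclareMathOperator{\MIS}{MIS}
\DeclareMathOperator{\vol}{vol}

\newtheorem{thm}{Theorem}[section]
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}
\newtheorem{claim}{Claim}

\title{Maximal independent sets in two consecutive layers\\ of the Boolean lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $B(n,k)$ be the inclusion graph between the $k$-subsets and the $(k-1)$-subsets of $[n]$. Ilinca and Kahn asked for the asymptotic number of its maximal independent sets, and Balogh, Chen and Garcia answered this for $n=2k-1$. We prove that for all $\log^7 n\le k\le n-\log^7 n$ the number is
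\[
(1+o(1))\,n\exp\left(\frac{(k-1)(n-k)}{2^n}\binom{n-1}{k-1}\right)\cdot 2^{\binom{n-1}{k-1}},
\]
with a relative error that is exponentially small in $\min\{k,n-k\}$, and we determine the typical structure. In this range the formula conjectured by Ilinca and Kahn holds exactly when $(n-2k)^2/n-3\ln n\to\infty$. The main tools are a stability theorem for induced matchings, an isoperimetric inequality of Talagrand type for two consecutive layers, and a weighted form of the Hujter--Tuza theorem.
\end{abstract}

\section{Introduction}

A set of vertices of a graph $G$ is \emph{independent} if it spans no edge, and it is a \emph{maximal independent set} if no larger independent set contains it. We write $\MIS(G)$ for the family of maximal independent sets and $\mis(G)$ for their number.

Counting problems of this kind have a long history in the hypercube $\mathcal Q_n$. Korshunov and Sapozhenko~\cite{KS} found the asymptotic number of all its independent sets, and Sapozhenko's container method~\cite{Sap} and its combination with polymer models by Jenssen and Perkins~\cite{JP} have become standard tools. For maximal independent sets, Kahn and Park~\cite{KP} proved that $\mis(\mathcal Q_n)=(1+o(1))\,2n\,2^{2^{n-2}}$.

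This paper concerns the bipartite graph $B(n,k)$ on $\binom{[n]}{k}\cup\binom{[n]}{k-1}$, in which adjacency is inclusion. For $i\in[n]$, the edges of the form $\{y,y\cup\{i\}\}$ make up an induced matching $M_i$, the \emph{canonical matching in direction $i$}. Every choice of one end from each edge of $M_i$ extends to a maximal independent set, so $\mis(B(n,k))\ge 2^{\binom{n-1}{k-1}}$. Answering a question of Duffus, Frankl and R\"odl~\cite{DFR}, Ilinca and Kahn showed that this exponent is asymptotically correct.

\begin{thm}[Ilinca--Kahn~\cite{IK}]
$\log_2\mis(B(n,k))=(1+o(1))\binom{n-1}{k-1}$.
\end{thm}

They also suggested that the $n$ canonical matchings account for almost all maximal independent sets.

\begin{conj}[Ilinca--Kahn~\cite{IK}]\label{conj:IK}
$\mis(B(n,k))=(1+o(1))\,n\,2^{\binom{n-1}{k-1}}$.
\end{conj}

Balogh, Treglown and Wagner~\cite{BTW} found a counterexample: for $|k-n/2|\le\sqrt n$, a local modification of the construction gains a factor $2^{\Omega(n^{3/2})}$. Balogh, Chen and Garcia then showed that this modification gives the right answer for the middle two layers.

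\begin{thm}[Balogh--Chen--Garcia~\cite{BCG}]\label{thm:BCG}
\[
\mis(B(2d-1,d))=(1+o(1))(2d-1)\exp\left(\frac{(d-1)^2}{2^{2d-1}}\binom{2d-2}{d-1}\right)\cdot2^{\binom{2d-2}{d-1}}.
\]
\end{thm}

They also proved that $\mis(B(n,k))=(1+o(1))2^{\binom n{k-1}}$ for $k\le\log_2(n/\log_2^3n)$. They predicted that the structure behind Theorem~\ref{thm:BCG} persists for $|k-n/2|=O(\sqrt n)$, and left the remaining values of $k$ open, without a conjecture. To our knowledge, no asymptotic formula has been obtained for any of these further cases.

We confirm their prediction and treat every $k$ that is not within a polylogarithmic distance of $0$ or $n$. Complementation gives $B(n,k)\cong B(n,n+1-k)$, so we may take $k\le(n+1)/2$. All logarithms written $\log$ are binary. Set
\[
m\coloneqq\binom{n-1}{k-1},\qquad \lambda\coloneqq\frac{(k-1)(n-k)}{2^n}\,m,\qquad \delta\coloneqq\lambda\, n^{24}\,2^{-k}.
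\]
Since $\lambda\le n^{3/2}$, we have $\delta\le2^{-(1-o(1))k}$ in the range considered below.

Let $v\subset u\subseteq[n]\setminus\{i\}$ with $|v|=k-2$ and $|u|=k$. The six vertices of $B(n,k)$ lying between $v$ and $u\cup\{i\}$ span a hexagon, consisting of two edges of $M_i$ and the vertices $u$ and $v\cup\{i\}$. We call this hexagon an \emph{$i$-defect} of an independent set $I$ if $u$ and $v\cup\{i\}$ both belong to $I$. In that case $I$ \emph{misses} the two edges, that is, it contains none of their ends. This is the modification used in~\cite{BTW}.

\begin{thm}\label{thm:structure}
Let $\log^7n\le k\le(n+1)/2$. For all but an $O(\delta)$ proportion of the sets $I\in\MIS(B(n,k))$ there is exactly one $i\in[n]$ with the following property: $I$ has at most $n^2$ $i$-defects, they are pairwise disjoint, and $I$ misses no edge of $M_i$ outside them. For a uniformly random $I$, the number of these defects is within total variation distance $O(\delta)$ of a Poisson variable with mean $\lambda$.
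\end{thm}

\begin{thm}\label{thm:main}
Uniformly for $\log^7n\le k\le(n+1)/2$,
\[
\mis(B(n,k))=(1+O(\delta))\,n\exp\left(\frac{(k-1)(n-k)}{2^n}\binom{n-1}{k-1}\right)\cdot2^{\binom{n-1}{k-1}}.
\]
\end{thm}

Taking $n=2d-1$ and $k=d$ recovers Theorem~\ref{thm:BCG}, with $o(1)$ improved to $2^{-d+O(\log d)}$. For $|n-2k|\le n^{3/5}$, Stirling's formula gives
\[
\lambda=(1+o(1))\frac{n^{3/2}}{4\sqrt{2\pi}}\exp\left(-\frac{(n-2k)^2}{2n}\right),
\]
and $\lambda\to0$ for all other $k$. This locates the threshold for Conjecture~\ref{conj:IK}.

\begin{cor}
Let $\log^7n\le k\le n-\log^7n$. The formula in Conjecture~\ref{conj:IK} holds if and only if $(n-2k)^2/n-3\ln n\to\infty$. In particular, it holds when $k/n$ tends to a limit in $(0,1)\setminus\{1/2\}$.
\end{cor}

We follow the general plan of~\cite{KP,BCG}: place $I$ in a container, extract an induced matching, and show that the matching is nearly canonical. Two things are different. First, our stability theorem for induced matchings gains a factor $k^{1/6}$ over the edge-isoperimetric bound of the type used in~\cite{BCG}. This gain pays for one round of greedy containers, so Sapozhenko's approximations are not needed. Second, away from the middle the two layers have very different sizes, and we use a form of the Hujter--Tuza theorem that weights them differently. No result of~\cite{BCG} is used in the proofs.

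Section~\ref{sec:tools} states these two theorems and collects the other tools. Section~\ref{sec:lower} gives the lower bound. Section~\ref{sec:containers} constructs the containers and the induced matchings, and Section~\ref{sec:stability} proves the stability theorem. In Section~\ref{sec:upper} we obtain the upper bound and deduce Theorems~\ref{thm:structure} and~\ref{thm:main}.

\section{Tools}\label{sec:tools}

From now on $n$ is large and $\log^7n\le k\le(n+1)/2$. Implicit constants are absolute. Put $G\coloneqq B(n,k)$, $\I\coloneqq\MIS(G)$, $X\coloneqq\binom{[n]}k$ and $Y\coloneqq\binom{[n]}{k-1}$. The degrees in $X$ and in $Y$ are, respectively,
\[
a\coloneqq k\qquad\text{and}\qquad b\coloneqq n-k+1.
\]
Thus $a\le b$, $a+b=n+1$, and $G$ has $nm$ edges. We shall use that $m\ge2^{k-1}\ge n^{10}$ and $2^{-2n}\le\delta=o(1)$.

We write $e(Z)$ for the number of edges inside $Z$ and $e(Z,Z')$ for the number between $Z$ and $Z'$. The sets $y+l\coloneqq y\cup\{l\}$ with $l\notin y$ are the \emph{parents} of $y$, and the sets $y-l\coloneqq y\setminus\{l\}$ with $l\in y$ are its \emph{children}.

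\begin{defi}
For an induced matching $M$ in $G$, let $X_M\coloneqq X\cap V(M)$, $Y_M\coloneqq Y\cap V(M)$, $K_M\coloneqq N(X_M)\setminus Y_M$ and $O_M\coloneqq Y\setminus N(X_M)$. The \emph{waste} of $M$ is
\[
W(M)\coloneqq e(K_M,X\setminus X_M)+a|O_M|.
\]
\end{defi}

Each edge of $M$ meets $n$ edges of $G$, itself included, and no edge of $G$ meets two edges of $M$. Hence $n(m-|M|)=e(K_M,X\setminus X_M)+b|O_M|$, which gives
\begin{equation}\label{eq:deficiency}
0\le m-|M|\le W(M)/a.
\end{equation}
Our stability theorem says that a matching with little waste is dominated by one direction.

\begin{thm}\label{thm:stability}
Every induced matching $M$ in $G$ satisfies
\[
\sum_{j=1}^n|M\cap M_j|\left(1-\frac{|M\cap M_j|}{m}\right)=O\big(k^{-1/6}\,W(M)\big).
\]
\end{thm}

Hujter and Tuza~\cite{HT} proved that $\mis(H)\le2^{|V(H)|/2}$ for triangle-free $H$, and Kahn and Park~\cite{KPstab} proved a stability version in terms of induced matchings. We need the following weighted variant of their result for bipartite graphs.

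\begin{thm}\label{thm:HT}
Let $H$ be a bipartite graph with parts $X'$ and $Y'$, let $0<\theta\le1/2$, and put $c\coloneqq1/250$. One can assign an induced matching $M(I)$ of $H$ to each $I\in\MIS(H)$ so that the following hold.
\begin{itemize}
\item[\rm(i)] No vertex of $I\setminus V(M(I))$ has a neighbor in $V(M(I))$.
\item[\rm(ii)] Let $\rho(I)$ be the number of vertices of $H$ not matched by $M(I)$, and let $\kappa(I)$ be the number of unmatched vertices of $Y'$ with a matched neighbor. Then
\[
\sum_{I\in\MIS(H)}2^{c(\theta\rho(I)+\kappa(I))}\le2^{\theta|X'|+(1-\theta)|Y'|}.
\]
\end{itemize}
\end{thm}

\subsection{Labelings and components}

We encode maximal independent sets by labelings of a canonical matching, as Kahn and Park~\cite{KP} do in the hypercube. We describe this for direction $n$; the other directions are symmetric. Let
\[
\U\coloneqq\binom{[n-1]}{k},\qquad\C\coloneqq\binom{[n-1]}{k-1},\qquad\D\coloneqq\binom{[n-1]}{k-2},
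\]
and let $\Gamma$ be the inclusion graph joining $\C$ to $\U\cup\D$. It arises from $G$ by contracting $M_n$. Here $w\in\C$ stands for the edge with ends $w^-\coloneqq w$ and $w^+\coloneqq w+n$, and we identify $u\in\U$ with the vertex $u$ of $G$ and $v\in\D$ with the vertex $v+n$. Vertices of $\U$ and $\D$ have degrees $a$ and $b$. Each $w\in\C$ has $b-1$ neighbors in $\U$ and $a-1$ in $\D$.

Given $I\in\I$, label $w\in\C$ by $+$ if $w^+\in I$, by $-$ if $w^-\in I$, and by $0$ otherwise. For any labeling, call $u\in\U$ \emph{open} if it has no neighbor labeled $-$, and call $v\in\D$ \emph{open} if it has no neighbor labeled $+$. By maximality, the open vertices are exactly the vertices of $I$ outside $V(M_n)$, so the labeling determines $I$. A labeling comes from a member of $\I$ if and only if every vertex labeled $0$ has an open neighbor in $\U$ and an open neighbor in $\D$.

Let $S(I)=S_n(I)$ be the set of open vertices that have a neighbor labeled $0$, and define $S_i(I)$ in the same way for direction $i$. For $S\subseteq\U\cup\D$ put
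\[
\omega(S)\coloneqq2^{-m}\,|\{I\in\I:S(I)=S\}|.
\]
A set is \emph{$r$-linked} if it is connected in the graph joining vertices at $\Gamma$-distance at most $r$. The \emph{components} of $S$ are its maximal $6$-linked subsets. A \emph{pair} is a set $\{u,v\}$ with $u\in\U$, $v\in\D$ and $v\subset u$. There are $|\U|\binom k2=\lambda2^{n-1}$ pairs.

\begin{lemma}\label{lem:weights}
The weight $\omega(S)$ is at most $2^{-|N_\Gamma(S)|}$ and equals the product of the weights of the components of $S$. A nonempty set of positive weight meets both $\U$ and $\D$, and it is a pair if it has two elements. Every pair has weight $2^{1-n}$.
\end{lemma}

\begin{proof}
Put $A\coloneqq S\cap\U$, $B\coloneqq S\cap\D$ and $E\coloneqq N_\Gamma(A)\cap N_\Gamma(B)$. If $S(I)=S$, then the label is $0$ exactly on $E$, it is $+$ on $N_\Gamma(A)\setminus E$, and it is $-$ on $N_\Gamma(B)\setminus E$. Conversely, assign these labels and put independent uniform signs on $\C\setminus N_\Gamma(S)$. The labeling comes from some $I\in\I$, and $S(I)=S$ if and only if
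\begin{quote}
every vertex of $S$ has a neighbor in $E$, and no vertex of $N_\Gamma(E)\setminus S$ is open.
\end{quote}
So $\omega(S)$ is $2^{-|N_\Gamma(S)|}$ times the probability of this event. The event is the intersection of the corresponding events for the components. Each of these depends only on labels within distance $3$ of its component, and these neighborhoods are disjoint. This proves the first two sentences of the lemma.

For a pair with $u=v+i+j$ we have $E=\{v+i,v+j\}$ and $|N_\Gamma(S)|=a+b-2=n-1$. A neighbor $v+i+l\ne u$ of $v+i$ is adjacent to $v+l$, which is labeled $-$. A neighbor $v+i-l\neq v$ of $v+i$ is adjacent to $u-l$, which is labeled $+$. The same holds for $v+j$, so the event is certain.
\end{proof}

At most $n^r$ other vertices lie within distance $r$ of a given vertex of $\Gamma$. Encoding a linked set by a walk around a spanning tree gives the following standard bound.

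\begin{lemma}\label{lem:linked}
A vertex of $\Gamma$ lies in at most $n^{2r(t-1)}$ sets of size $t$ that are $r$-linked.
\end{lemma}

\subsection{Container tools}

Our containers come from the greedy covering algorithm of Lov\'asz~\cite{Lov75} and Stein~\cite{Stein}. We analyze it by Chv\'atal's charging argument~\cite{Chv}.

\begin{lemma}\label{lem:cover}
Consider a bipartite graph with parts $P$ and $Q$, in which all degrees in $P$ equal $p\geq 1$ and all degrees in $Q$ equal $p'$. Let $0<\varepsilon<1$. For every $A\subseteq P$ there are sets $T\subseteq A\subseteq A^*\subseteq P$, with $A^*$ determined by $T$, such that every vertex of $A^*$ has fewer than $\varepsilon p$ neighbors outside $N(T)$, and
\[
p'|T|\le\big(1+\ln(1/\varepsilon)\big)|A^*|+\frac{e(N(T),P\setminus A^*)}{\varepsilon p}.
\]
\end{lemma}

\begin{proof}
Fix an order on $P$. Repeatedly select the first vertex of $A$ with the largest number of uncovered neighbors and declare those neighbors covered, as long as this number is at least $\varepsilon p$. Let $T$ be the set of selected vertices. For $y\in N(T)$, let $g(y)\ge\varepsilon p$ be the number of vertices newly covered in the step that covers $y$. Running the algorithm on $T$ reproduces the same steps, so $T$ determines $g$. Define
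\[
A^*\coloneqq\Big\{x\in P:\ |N(x)\setminus N(T)|<\varepsilon p\ \text{ and }\sum_{y\in N(x)\cap N(T)}\frac1{g(y)}\le1+\ln(1/\varepsilon)\Big\}.
\]
Let $x\in A$, and list $N(x)\cap N(T)$ from the last vertex covered to the first. Just before the $i$th vertex $y$ of the list is covered, $x$ has at least $i$ uncovered neighbors, so $g(y)\ge\max\{i,\varepsilon p\}$. The sum above is therefore at most $\int_0^p dt/\max\{t,\varepsilon p\}=1+\ln(1/\varepsilon)$, and hence $A\subseteq A^*$.

Finally, $p'|T|$ is the sum of $1/g(y)$ over all edges $xy$ with $y\in N(T)$. Splitting this sum according to whether $x\in A^*$ gives the inequality.
\end{proof}

\subsection{Isoperimetry tools}

Lov\'asz's form of the Kruskal--Katona theorem~\cite[Problem 13.31]{LovBook} states that $\binom xr$ sets of size $r$, where $x\ge r$ is real, have at least $\binom x{r-1}$ children in total.

\begin{lemma}\label{lem:KK}
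If $A\subseteq\U$ or $A\subseteq\D$, and $|A|\le n^5$, then $|N_\Gamma(A)|\ge k|A|/(6\log n)$.
\end{lemma}

\begin{proof}
After taking complements in $[n-1]$ in the second case, $N_\Gamma(A)$ is the family of children of $|A|$ sets of size $r\in\{a,b\}$. Assume $A\neq\emptyset$, write $|A|=\binom xr$ and put $j\coloneqq\lfloor x-r\rfloor$. Then $n^5\ge\binom{r+j}r\ge2^{\min\{j,r\}}$, so $j\le5\log n$. Hence $|N_\Gamma(A)|\ge r|A|/(x-r+1)\ge k|A|/(6\log n)$.
\end{proof}

We also need a form of Bessel's inequality. Norms are Euclidean throughout.

\begin{lemma}\label{lem:bessel}
Let $R$ be a uniformly random $s$-subset of a $p$-set, where $1\le s\le p$, and let $\varphi=\varphi(R)\in[0,1]$. The vector with entries $\alpha_l\coloneqq\E[\varphi\mid l\in R]-\E\varphi$ has norm at most $\sqrt{p/s}$.
\end{lemma}

\begin{proof}
We have $\sum_l\alpha_l=0$, so $\sum_{l\ne l'}\alpha_l\alpha_{l'}\le0$ and $\E(\sum_{l\in R}\alpha_l)^2\le(s/p)\|\alpha\|^2$. By the Cauchy--Schwarz inequality,
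\[
\|\alpha\|^2=\frac ps\,\E\Big[(\varphi-\E\varphi)\sum_{l\in R}\alpha_l\Big]\le\sqrt{p/s}\,\|\alpha\|.\qedhere
\]
\end{proof}

\subsection{An isoperimetric lemma for two layers}

The next lemma says that a small edge boundary cannot be concentrated at vertices of high boundary degree. It is an analogue of Talagrand's inequality in the hypercube~\cite{Tal}, in the robust form of Khot, Minzer and Safra~\cite{KMS}. A related vertex-isoperimetric inequality for a single layer is due to Christofides, Ellis and Keevash~\cite{CEK}.

\begin{lemma}\label{lem:talagrand}
Let $1\le r\le p/2$, $\tau>0$, $F\subseteq\binom{[p]}r$ and $V\subseteq\binom{[p]}{r-1}$. Call an edge $yv$ of $B(p,r)$, with $v\subset y$, a \emph{boundary edge} if exactly one of $y\in F$ and $v\in V$ holds. Call it \emph{thin} if, in addition, $y$ lies in fewer than $\tau$ boundary edges and $v$ lies in fewer than $\tau p/r$. If there are $\partial$ boundary edges, of which $\partial_{\rm thin}$ are thin, then
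\[
|F|\left(1-\frac{|F|}{\binom pr}\right)\le6\,\partial_{\rm thin}+\frac{8\,\partial}{\sqrt\tau}.
\]
\end{lemma}

\begin{proof}
Let $\mu\coloneqq|F|/\binom pr$. For $|t|\le r$, let $f(t)$ be the proportion of the $r$-sets containing $t$ that belong to $F$. For $|z|\ge s$, let $g_s(z)$ be the average of $f$ over the $s$-subsets of $z$. Denote the edge from $v$ to $y=v+l$ by $(v,l)$. For $1\le s\le r$ define
\[
\gamma_s(v,l)\coloneqq\E_t\,[f(t+l)-f(t)],
\]
where $t$ is a uniform $(s-1)$-subset of $v$. Let $\bar\gamma_s(v)$ be the average of $\gamma_s(v,l)$ over $l\notin v$, and put
\[
\Theta(v,l)\coloneqq\frac1r\sum_{s=1}^r\big(\gamma_s(v,l)-\bar\gamma_s(v)\big).
\]
Since $\sum_{l\notin t}(f(t+l)-f(t))=0$, we have $\bar\gamma_r=0$ and
\begin{equation}\label{eq:gammabar}
\bar\gamma_s(v)=-\frac{r-s}{p-r+1}\big(g_s(v)-g_{s-1}(v)\big)\qquad(s<r).
\end{equation}
Summation by parts gives $|\sum_s\bar\gamma_s(v)|\le(r-1)/(p-r+1)\le1$.

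We first show that $\Theta$ has large total value on the boundary. Let $\xi_s$ be the average of $f^2$ over all $s$-sets, so that $\mu^2=\xi_0\le\dots\le\xi_r=\mu$. For a uniformly random edge, conditioning on the smaller sets gives
\[
\E[f(y)\gamma_s(v,l)]=\xi_s-\xi_{s-1}\qquad\text{and}\qquad\E[f(y)g_s(v)]=\xi_s\quad(s<r).
\]
By~\eqref{eq:gammabar}, $\E[f(y)\bar\gamma_s(v)]\le0$. Therefore $\E[f(y)\Theta(v,l)]\ge\mu(1-\mu)/r$. There are $r\binom pr$ edges, and $\sum_{l\notin v}\Theta(v,l)=0$ for every $v$. Hence
\begin{equation}\label{eq:flow}
|F|(1-\mu)\le\sum_{(v,l)}\big(\mathbf 1_F(v+l)-\mathbf 1_V(v)\big)\Theta(v,l)\le\sum_{\text{boundary edges}}|\Theta(v,l)|.
\end{equation}

Next we bound $\Theta$ on stars. For $|t|=s-1$, Lemma~\ref{lem:bessel} shows that $(f(t+l)-f(t))_{l\notin t}$ has norm at most $\sqrt{p/(r-s+1)}$. This bound survives restriction to $l\notin v$, averaging over $t$, and subtraction of the mean. So for every $v$,
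\[
\|(\Theta(v,l))_{l\notin v}\|\le\frac1r\sum_{s=1}^r\sqrt{\frac p{r-s+1}}\le2\sqrt{p/r}.
\]
Now fix an $r$-set $y$. Let $R$ and $R'$ be uniform subsets of $y$ of sizes $s$ and $r-s+1$. For $l\in y$,
\[
\gamma_s(y-l,l)=\E[f(R)\mid l\in R]-\E[f(y\setminus R')\mid l\in R']=g_s(y)-g_{s-1}(y)+\alpha_{s,l}-\alpha'_{s,l},
\]
where $\|\alpha_s\|\le\sqrt{r/s}$ and $\|\alpha_s'\|\le\sqrt{r/(r-s+1)}$ by Lemma~\ref{lem:bessel}. The terms $g_s(y)-g_{s-1}(y)$ sum to $f(y)-\mu\in[-1,1]$. Thus
\[
\|(\Theta(y-l,l))_{l\in y}\|\le\frac1r\big(2\sqrt r+2r+2r\big)\le6.
\]

In~\eqref{eq:flow}, a thin edge contributes at most $6$. An upper vertex with $h\ge\tau$ boundary edges contributes at most $6\sqrt h\le6h/\sqrt\tau$. A lower vertex with $h\ge\tau p/r$ boundary edges contributes at most $2\sqrt{hp/r}\le2h/\sqrt\tau$. Adding these contributions proves the lemma.
\end{proof}

\section{Lower bound}\label{sec:lower}

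We count the sets given by the construction of~\cite{BTW}, as was done for the middle layers in~\cite{BCG}. Let $\J_i^t$ be the family of $I\in\I$ for which $S_i(I)$ has exactly $t$ components, all of them pairs. For such an $I$, the $i$-defects correspond to these $t$ pairs, they are disjoint, and they contain all the missed edges of $M_i$. Put $\J_i\coloneqq\bigcup_{t\le n^2}\J_i^t$.

\begin{prop}\label{prop:lower}
For every $i$ and $t$ we have $|\J_i^t|\le2^m\lambda^t/t!$, and $|\J_i|=(1-O(\delta))e^\lambda2^m$. Moreover, for $i\neq j$, at most $2^{m-m/(3n)}$ sets $I\in\I$ miss at most $2n^2$ edges in each of $M_i$ and $M_j$. Consequently,
\[
\Big|\bigcup_i\J_i\Big|=(1-O(\delta))\,n\,e^\lambda\,2^m.
\]
\end{prop}

\begin{proof}
By Lemma~\ref{lem:weights}, $2^{-m}|\J_i^t|$ equals $2^{(1-n)t}$ times the number of sets of $t$ pairs at mutual distance more than $6$. There are $\lambda2^{n-1}$ pairs, and each is within distance $6$ of at most $n^9$ pairs. Hence
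\[
\frac{\lambda^t}{t!}\left(1-\frac{t(t-1)n^9}{\lambda2^{n-1}}\right)\le2^{-m}|\J_i^t|\le\frac{\lambda^t}{t!}.
\]
Summed over $t$, the correction on the left is $e^\lambda\lambda n^92^{1-n}\le\delta e^\lambda$. Also $\sum_{t>n^2}\lambda^t/t!\le2^{-n^2}\leq\delta$, because $\lambda\le n^{3/2}$. This proves the first sentence.

For the second, take $i=n$ and $j=1$. Consider the $\binom{n-3}{k-2}\ge m/n$ sets $v\in\D$ that avoid $1$ and $2$. Suppose that $I$ does not miss the edge $\{v+n,v+n+1\}$ of $M_1$, and that $v+1$ is labeled $-$. Then $v+n\in I$, so $v+2$ is not labeled $+$. Thus, for all but $2n^2$ of these $v$, the labels of $(v+1,v+2)$ are not $(-,+)$. The exceptional $v$ and the vertices labeled $0$ can be chosen in $2^{O(n^3)}$ ways. The sets $\{v+1,v+2\}$ are disjoint, so the number of possible $I$ is at most
\[
2^{O(n^3)}\,2^m(3/4)^{m/n-4n^2}\le2^{m-m/(3n)}.
\]
This bounds $|\J_i\cap\J_j|$, and the last assertion follows by inclusion--exclusion.
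\end{proof}

\section{Most MIS have an induced matching with little waste}\label{sec:containers}

In this section we prove Theorem~\ref{thm:HT} and apply it inside containers.

\subsection{The weighted Hujter--Tuza inequality}

\begin{proof}[Proof of Theorem~\ref{thm:HT}]
We use the usual branching at a vertex $z$. If $z\in I$, then $I-z$ is a maximal independent set of $H-z-N(z)$. If $z\notin I$, then $I$ is one of $H-z$. In either case, a matching that satisfies (i) in the smaller graph satisfies it in $H$. Deleting edges from an induced matching also preserves (i).

\medskip\noindent\textbf{Step 1:} \emph{There is an assignment satisfying {\rm(i)} with $\sum_I2^{\rho(I)/100}\le2^{|V(H)|/2}$.}

This is a form of the theorem of~\cite{KPstab}, and we include the short proof. If some vertex has degree $d\ge3$, branch at it and use induction. This succeeds because $2^{-0.49}+2^{-0.49(d+1)}<1$.

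Otherwise $H$ is a union of paths and even cycles. Let $M(I)$ consist of the components that are single edges. For both paths and cycles on $t$ vertices, the number of maximal independent sets obeys $x_t=x_{t-2}+x_{t-3}$ (see~\cite{Fur}). The initial values are $1,2,2,3,4$ for paths with $t=1,\dots,5$, and $2,5,5$ for cycles with $t=4,5,6$. So a component on $t$ vertices that is not a single edge has at most $1.4^t<2^{0.49t}$ maximal independent sets, and the claim follows.

\medskip\noindent\textbf{Step 2:} \emph{The theorem holds if all degrees in $Y'$ are at most $2$.}

Take the matching from Step 1, and let $\rho_0(I)$ be its number of unmatched vertices. Delete the at most $2\rho_0(I)$ edges whose end in $X'$ has an unmatched neighbor. Since the matching was induced, we now have $\kappa(I)=0$ and $\rho(I)\le5\rho_0(I)$. As $I\cap Y'$ determines $I$, we have $\mis(H)\le2^{|Y'|}$. By H\"older's inequality,
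\[
\sum_I2^{c\theta\rho(I)}\le\sum_I\big(2^{\rho_0(I)/100}\big)^{2\theta}\le\big(2^{|V(H)|/2}\big)^{2\theta}\big(2^{|Y'|}\big)^{1-2\theta}=2^{\theta|X'|+(1-\theta)|Y'|}.
\]

\noindent\textbf{Step 3:} \emph{The general case.}

We use induction, branching at a vertex $y\in Y'$ of degree $d\ge3$. Put $t\coloneqq\theta d$. If $y\in I$, keep the matching from the smaller graph. Then $\theta\rho+\kappa$ increases by $\theta(d+1)\le2t$.

If $y\notin I$ and $t>1$, again keep the matching; the increase is at most $\theta+1$. If $y\notin I$ and $t\le1$, delete the at most $d$ matching edges that have an end adjacent to $y$. Then $\kappa$ does not increase, and $\rho$ increases by at most $2d+1$. So for $y\notin I$ the increase is always at most $3\min\{t,1\}$.

It remains to check that
\[
2^{\theta-1}\big(2^{3c\min\{t,1\}}+2^{-(1-2c)t}\big)\le1.
\]
For $t\ge3/2$, the left side is at most $2^{-1/2}(2^{0.012}+2^{-1.488})<0.97$. For $t\le3/2$, the bound $\theta\le t/3$ shows that it is at most $\frac12\big(2^{(1/3+3c)t}+2^{-(2/3-2c)t}\big)$. This convex function equals $1$ at $t=0$ and is less than $0.97$ at $t=3/2$.
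\end{proof}

\subsection{Containers}

Call $(I,A,B)$ \emph{admissible} if $I\in\I$, the sets $A\subseteq\U$ and $B\subseteq\D$ consist of open vertices, and every vertex labeled $0$ lies in $N_\Gamma(A)\cap N_\Gamma(B)$. Put
\[
\varepsilon\coloneqq\frac{\log n\,\log k}{k}.
\]
Apply Lemma~\ref{lem:cover} to $A$ in $\Gamma[\U\cup\C]$ and to $B$ in $\Gamma[\D\cup\C]$. This gives $T_A\subseteq A\subseteq A^*$ and $T_B\subseteq B\subseteq B^*$. Let $L_A\coloneqq N_\Gamma(T_A)$ and $L_B\coloneqq N_\Gamma(T_B)$. The \emph{fingerprint} $T\coloneqq T_A\cup T_B$ determines the \emph{container}
\[
Z\coloneqq A^*\cup B^*\cup\{w^-:w\in\C\setminus L_A\}\cup\{w^+:w\in\C\setminus L_B\}\subseteq V(G).
\]
Write $Z^c\coloneqq V(G)\setminus Z$.

Since $I\cap V(M_n)\subseteq Z$, the set $I\cap Z$ determines $I$. It is also a maximal independent set of $G[Z]$. Indeed, a vertex of $(A^*\cup B^*)\setminus I$ has a neighbor in $I\cap V(M_n)$, and a vertex $w^\pm\notin I$ has a neighbor in $I$ that is either the other end of its edge in $M_n$ or a vertex of $A\cup B$.

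For each container, fix the assignment of Theorem~\ref{thm:HT} for $G[Z]$, with $X'=X\cap Z$, $Y'=Y\cap Z$ and $\theta=a/(n+1)$. Let $M$, $\rho$ and $\kappa$ be the data assigned to $I\cap Z$. Then $M$ is an induced matching in $G$. Define
\[
\Delta\coloneqq e(Z^c)+a\rho+b\kappa\qquad\text{and}\qquad q\coloneqq m-|M\cap M_n|.
\]
These depend only on $T$ and $I$.

\begin{lemma}\label{lem:container}
For every admissible triple, $W(M)\le\Delta$ and $b|B^*|\le2a|L_B|$.
\end{lemma}

\begin{proof}
As $a\le b$, the vertices of $Y\setminus Z$ contribute at most
\[
e(Y\setminus Z,X\setminus X_M)\le e(Z^c)+a|(X\cap Z)\setminus X_M|
\]
to $W(M)$. The vertices of $K_M\cap Z$ contribute at most $b\kappa$, and those of $O_M\cap Z$ at most $a|(Y\cap Z)\setminus Y_M|$. This gives the first inequality. For the second, each vertex of $B^*$ has at least $b/2$ neighbors in $L_B$, and each vertex of $L_B$ has fewer than $a$ neighbors in $\D$.
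\end{proof}

The following estimate will be used twice, once to find the direction and once to rule out large components.

\begin{prop}\label{prop:count}
Fix $C>0$ and let $n$ be sufficiently large. For every $T$ and every $\Delta_0\ge0$, the number of $I\in\I$ that belong to an admissible triple with fingerprint $T$, $q\le Ck^{-1/6}\Delta$ and $\Delta\ge\Delta_0$ is at most
\[
2^{m-\Delta_0/(1000n)}\,n^{-30|T|}.
\]
\end{prop}

\begin{proof}
For $R\subseteq V(G)$ let $\vol(R)\coloneqq a|R\cap X|+b|R\cap Y|$ be its degree sum, and put $\nu\coloneqq\vol(A^*\cup B^*)$. Lemma~\ref{lem:cover} gives $e(Z)\le m+\varepsilon\nu$. Therefore
\[
\vol(Z)=nm+e(Z)-e(Z^c)\le(n+1)m+\varepsilon\nu-e(Z^c).
\]
In Theorem~\ref{thm:HT}(ii), the right side is $2^{\vol(Z)/(n+1)}$, and $\theta\rho+\kappa\ge(a\rho+b\kappa)/(n+1)$. Since $c\leq 1$, it follows that
\begin{equation}\label{eq:kraft}
\sum_{I'\in\MIS(G[Z])}2^{(c\Delta-\varepsilon\nu)/(n+1)}\le2^m.
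\end{equation}

Consider one of the sets $I$ to be counted. The matched vertices of $A^*$ lie in edges of $M\setminus M_n$, and there are at most $q$ such edges by~\eqref{eq:deficiency}. So $|A^*|\le q+\rho$. Also $|L_B|\le q$, because $w^+\notin Z$ for $w\in L_B$. Lemma~\ref{lem:container} now gives $\nu\le a(3q+\rho)$. Using $\log n\le k^{1/7}$, we obtain
\[
\varepsilon\nu\le\log n\,\log k\,\big(3Ck^{-1/6}+k^{-1}\big)\Delta=o(\Delta).
\]

To bound $|T|$, multiply the inequality of Lemma~\ref{lem:cover} by $a$ for $T_A$ and by $b$ for $T_B$, and add. We have $a(b-1)\ge b(a-1)\ge an/4$ and $1+\ln(1/\varepsilon)\le\log k$. The edges of $\Gamma$ from $L_A$ to $\U\setminus A^*$ and from $L_B$ to $\D\setminus B^*$ correspond to distinct edges of $G[Z^c]$. Hence $an|T|/4\le\nu\log k+e(Z^c)/\varepsilon$, that is,
\[
n|T|\log n\le4\varepsilon\nu+\frac{4e(Z^c)}{\log k}=o(\Delta).
\]
So the term of $I\cap Z$ in~\eqref{eq:kraft} is at least $2^{\Delta/(1000n)}n^{30|T|}$, which proves the proposition.
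\end{proof}

\section{An induced matching with little waste has one dominant direction}\label{sec:stability}

We now prove Theorem~\ref{thm:stability}. Fix $M$, and abbreviate $K_M$, $O_M$ and $W(M)$ to $K$, $O$ and $W$. Let
\[
F_j\coloneqq\{y\in Y:\{y,y+j\}\in M\},
\]
so that $|F_j|=|M\cap M_j|$. We call $y+j$ the \emph{partner} of $y\in F_j$. Because $M$ is induced, every other parent of $y$ lies outside $X_M$, and every other child of $y+j$ lies in $K$.

Let $G_j$ be the inclusion graph between the $(k-1)$-subsets and the $(k-2)$-subsets of $[n]\setminus\{j\}$. Its upper vertices have degree $a-1$ and its lower vertices have degree $b$. For a lower vertex $v$, let $d_j(v)$ be the number of its parents in $F_j$, and put
\[
V_j\coloneqq\{v:d_j(v)>b/2\}.
\]
If $v\in V_j$, then $v+j\in K$, and more than half of the parents of $v+j$ are matched in direction $j$. So the sets $v+j$ are distinct for distinct choices of $j$ and $v\in V_j$. The families $V_j$ are also disjoint. Otherwise some $v$ would have at least $b+1$ parents in $Y_M$ and one in $K$, while it has only $b+1$ parents in $Y$.

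A \emph{hole} is a vertex of $K$ that is not of the form $v+j$ with $v\in V_j$. Let $\HH$ be the set of holes. A \emph{boundary triple} is a triple $(j,y,v)$ such that $yv$ is a boundary edge of $(F_j,V_j)$ in $G_j$. It is \emph{inner} if $y\in F_j$ and \emph{outer} if $v\in V_j$. Let $\partial$ be the number of boundary triples.

We shall apply Lemma~\ref{lem:talagrand} in every $G_j$. The task is to show that there are few thin triples, and we do this by charging them to vertices of $\HH\cup O$.

\begin{claim}\label{cl:hole}
If $v\in V_j$, $l\notin v+j$ and $v+l\in K$, then $v+l$ is a hole.
\end{claim}

\begin{proof}
Whenever $v+i\in F_j$, the set $v+i+l$ is a parent of $v+i$ other than its partner. So more than half of the parents of $v+l$ lie outside $X_M$.
\end{proof}

A \emph{swap} of a set is obtained by removing one element and adding a different one. For $y\in F_j$, let $\beta(y)$ be the number of swaps of $y$ that avoid $j$ and are not in $F_j$. For $v\in V_j$, let $\beta(v)$ be the number of swaps of $v$ that avoid $j$ and are not in $V_j$. Both numbers are at most $ab$. The first estimate below is a count of hexagons, similar to the count of adjacent triplets in~\cite[Section 5]{BCG}.

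\begin{claim}\label{cl:basic}
We have $\sum_y\beta(y)\le2bW$, $\ \partial\le4W$, $\ \sum_v\beta(v)\le4aW$ and $|\HH|\le5W/b$.
\end{claim}

\begin{proof}
Let $y\in F_j$, and let $y'=y-l+l'$ be a swap counted by $\beta(y)$. If $y'+j\notin X_M$, charge $(y,y')$ to the edge from $y+j-l\in K$ to $y'+j$. If $y'+j\in X_M$, then $y'\in K$, and we charge $(y,y')$ to the edge from $y'$ to $y+l'\notin X_M$. An edge between $K$ and $X\setminus X_M$ is charged at most $b$ times in the first way, because the partner of $y$ is a parent of its lower end. It is charged at most $a$ times in the second way, because $y$ is a child of its upper end. Hence $\sum_y\beta(y)\le2bW$.

A lower vertex $v$ of $G_j$ lies in $\min\{d_j(v),b-d_j(v)\}$ boundary edges. Therefore
\[
\sum_y\beta(y)=\sum_{j,v}d_j(v)(b-d_j(v))\ge b\,\partial/2,
\]
which gives $\partial\le4W$.

If $v\in V_j$ and $v'$ is counted by $\beta(v)$, then one of the two edges joining $v$ and $v'$ to $v\cup v'$ is a boundary edge in $G_j$. Each boundary triple arises at most $a$ times in this way, so $\sum_v\beta(v)\le a\,\partial$.

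Finally, an edge from a hole $z$ to the partner of some $y\in F_j$ yields the inner triple $(j,y,z-j)$, and every other edge at $z$ is counted by $W$. So $b|\HH|\le\partial+W$.
\end{proof}

The next claim says that many directions can meet at a vertex only if $\beta$ is large nearby.

\begin{claim}\label{cl:collision}
Let $z\in Y$ and $\sigma>0$.
\begin{itemize}
\item[\rm(a)] Let $P\subseteq Y_M\setminus\{z\}$ consist of vertices whose partners are parents of $z$, with at most $\sigma$ of them in each $F_j$. Then $|P|^2\le\sigma|P|+\frac2{a-3}\sum_{y\in P}\beta(y)$.
\item[\rm(b)] Let $Q\subseteq\bigcup_{j\notin z}V_j$ consist of children of $z$, with at most $\sigma$ of them in each $V_j$. Then $|Q|^2\le\sigma|Q|+\frac2{b-2}\sum_{v\in Q}\beta(v)$.
\end{itemize}
\end{claim}

\begin{proof}
(a) There are at least $|P|(|P|-\sigma)/2$ ways to choose two members of $P$ with different directions. Write them as $y_1=z+l_1-j_1\in F_{j_1}$ and $y_2=z+l_2-j_2\in F_{j_2}$. Then $j_1,j_2\in z$ and $l_1\ne l_2$. For each of the $a-3$ elements $i\in z\setminus\{j_1,j_2\}$, the vertex $z+l_1+l_2-i$ is matched in at most one of the directions $j_1$ and $j_2$. So either $y_1-i+l_2\notin F_{j_1}$ or $y_2-i+l_1\notin F_{j_2}$. This is a swap counted by $\beta(y_1)$ or $\beta(y_2)$. The added element identifies the other member, so no swap is obtained twice.

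(b) Let $z-l_1\in V_{j_1}$ and $z-l_2\in V_{j_2}$ be members of $Q$ with $j_1\ne j_2$. For each of the $b-2$ elements $i\notin z\cup\{j_1,j_2\}$, the set $z-l_1-l_2+i$ is a swap of both, and it lies in at most one of $V_{j_1}$ and $V_{j_2}$. We conclude as in (a).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
Put $\tau\coloneqq a^{1/3}$ and $\tau'\coloneqq\tau(n-1)/(k-1)=O(\tau b/a)$. Call a boundary triple $(j,y,v)$ \emph{thin} if, in $G_j$, the vertex $y$ lies in fewer than $\tau$ boundary edges and $v$ lies in fewer than $\tau'$. Apply Lemma~\ref{lem:talagrand} in each $G_j$, with $p=n-1$ and $r=k-1$, and sum over $j$. Since $\partial/\sqrt\tau\le4a^{-1/6}W$, it suffices to prove that the number of thin triples is $O((\tau/a)^{1/4}W)=O(a^{-1/6}W)$.

For $z\in Y$, let $P(z)$ be the set of $y$ for which $(j,y,z-j)$ is a thin inner triple for some $j\in z$. It has fewer than $\tau'$ members in each $F_j$, and each $y$ lies in fewer than $\tau$ of the sets $P(z)$. By Claims~\ref{cl:basic} and~\ref{cl:collision}(a),
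\begin{equation}\label{eq:P}
\sum_z|P(z)|^2\le\tau'\partial+O(\tau/a)\sum_y\beta(y)=O(\tau bW/a).
\end{equation}
For $y\in Y$, let $Q(y)$ be the set of $v$ for which $(j,y,v)$ is a thin outer triple for some $j$. It has fewer than $\tau$ members in each $V_j$, and each $v$ lies in fewer than $\tau'$ of the sets $Q(y)$. By Claims~\ref{cl:basic} and~\ref{cl:collision}(b),
\begin{equation}\label{eq:Q}
\sum_y|Q(y)|^2\le\tau\partial+O(\tau'/b)\sum_v\beta(v)=O(\tau W).
\end{equation}
We divide the thin triples $(j,y,v)$ into four cases.

\medskip\noindent\textbf{Case 1:} \emph{Inner triples with $v+j\in\HH$.} By Cauchy--Schwarz, \eqref{eq:P} and $|\HH|\le5W/b$, their number is $\sum_{z\in\HH}|P(z)|=O(W\sqrt{\tau/a})$.

\medskip\noindent\textbf{Case 2:} \emph{Outer triples with $y\in\HH\cup O$.} We have $|\HH\cup O|\le6W/a$, so~\eqref{eq:Q} gives the same bound $O(W\sqrt{\tau/a})$.

\medskip\noindent\textbf{Case 3:} \emph{Inner triples with $v+j\notin\HH$.} Here $v+j\in K$, so $v+j=v'+j'$ for a unique $j'$ and $v'\in V_{j'}$. We have $j'\neq j$, since $v\notin V_j$. The vertex $h\coloneqq y+j-j'$ lies in $K$, contains $v'$ and avoids $j'$. By Claim~\ref{cl:hole} it is a hole. We can recover the triple from $(h,v')$: the set $v'$ determines $j'$, the partner of $y$ is $h+j'$, and $v+j=v'+j'$.

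Let $Q'(h)$ be the set of $v'$ that occur with $h$. Fixing $h$ and $j'$ fixes $j$ and $y$, so by thinness $Q'(h)$ has fewer than $\tau$ members in each $V_{j'}$. Each $v'\in V_{j'}$ lies in at most $|P(v'+j')|$ of the sets $Q'(h)$. The sets $v'+j'$ are distinct, and $\sum_{v'}\beta(v')^2\le ab\cdot4aW$. So Claim~\ref{cl:collision}(b), Cauchy--Schwarz and~\eqref{eq:P} give
\[
\sum_h|Q'(h)|^2\le\tau\partial+O(1/b)\sum_{j'}\sum_{v'\in V_{j'}}|P(v'+j')|\,\beta(v')=O\left(\tau W+\frac1b\sqrt{\frac{\tau bW}a\cdot a^2bW}\right)=O(W\sqrt{\tau a}).
\]
Since $|\HH|\le5W/a$, the number of triples in this case is $\sum_{h\in\HH}|Q'(h)|=O(W(\tau/a)^{1/4})$.

\medskip\noindent\textbf{Case 4:} \emph{Outer triples with $y\notin\HH\cup O$.} By Claim~\ref{cl:hole}, $y\notin K$. Hence $y\in F_{j'}$ for some $j'\ne j$. The vertex $h\coloneqq v+j'$ is a child of $y+j'$ other than $y$, so it lies in $K$, and by Claim~\ref{cl:hole} it is a hole. We can recover the triple from $(h,y)$, because $y$ determines $j'$ and $v=h-j'$ determines $j$.

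Let $P'(h)$ be the set of $y$ that occur with $h$. Fixing $h$ and $j'$ fixes $v$ and $j$, so by thinness $P'(h)$ has fewer than $\tau'$ members in each $F_{j'}$. Each $y$ lies in at most $|Q(y)|$ of the sets $P'(h)$, and $\sum_y\beta(y)^2\le ab\cdot2bW$. So Claim~\ref{cl:collision}(a), Cauchy--Schwarz and~\eqref{eq:Q} give
\[
\sum_h|P'(h)|^2\le\tau'\partial+O(1/a)\sum_{y\in Y_M}|Q(y)|\,\beta(y)=O\left(\frac{\tau bW}a+\frac1a\sqrt{\tau W\cdot ab^2W}\right)=O\big(bW\sqrt{\tau/a}\big).
\]
Since $|\HH|\le5W/b$, the number of triples in this case is also $O(W(\tau/a)^{1/4})$.
\end{proof}

\section{Upper bound in Theorem~\ref{thm:main}}\label{sec:upper}

We first show that almost every $I$ has a direction in which $S_i(I)$ has a small neighborhood. We then show that the components other than pairs have negligible total weight.

\subsection{Choosing the direction}

Let $\I_n$ be the family of $I\in\I$ with $|N_\Gamma(S_n(I))|\le m/12$, and define $\I_i$ in the same way for direction $i$.

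\begin{prop}\label{prop:direction}
$|\I\setminus\bigcup_i\I_i|\le2^{m-m/(2000n)}$.
\end{prop}

\begin{proof}
Let $I\notin\bigcup_i\I_i$. Consider the admissible triple in which $A$ and $B$ contain all the open vertices, so that $I\subseteq Z$. By Theorem~\ref{thm:HT}(i), and because $M$ is induced, no vertex of $I\setminus V(M_i)$ is adjacent to an end of an edge of $M\cap M_i$. As $I\notin\I_i$, it follows that $|M\cap M_i|<11m/12$ for every $i$. Now~\eqref{eq:deficiency}, Theorem~\ref{thm:stability} and Lemma~\ref{lem:container} give
\[
m\le\frac{W(M)}a+12\sum_j|M\cap M_j|\left(1-\frac{|M\cap M_j|}m\right)=O(k^{-1/6}\Delta).
\]
In particular, $q\le m=O(k^{-1/6}\Delta)$ and $\Delta\ge m$. We apply Proposition~\ref{prop:count} and sum over all $T\subseteq\U\cup\D$. Since $|\U|+|\D|\le nm$, the number of such $I$ is at most
\[
2^{m-m/(1000n)}(1+n^{-30})^{nm}\le2^{m-m/(2000n)}.\qedhere
\]
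\end{proof}

Let $\mathcal P$ be the family of nonempty $6$-linked sets $S\subseteq\U\cup\D$ with $\omega(S)>0$ and $|N_\Gamma(S)|\le m/12$. By Lemma~\ref{lem:weights},
\begin{equation}\label{eq:polymer}
|\I_n|\le2^m\prod_{S\in\mathcal P}(1+\omega(S))\le2^m\exp\Big(\sum_{S\in\mathcal P}\omega(S)\Big).
\end{equation}
The pairs contribute $\lambda$ to the last sum. Every other $S\in\mathcal P$ has at least three elements. We call it \emph{small} if $|S\cap\D|\le n^3$ and \emph{large} otherwise.

\subsection{Small components}

\begin{prop}\label{prop:small}
The small sets in $\mathcal P$ have total weight at most $\delta$.
\end{prop}

\begin{proof}
Let $S$ be small, and put $s\coloneqq|S|$, $A\coloneqq S\cap\U$ and $B\coloneqq S\cap\D\neq\emptyset$. Every vertex of $A$ is at distance $2$ from $B$, so $|A|\le n^2|B|\le n^5$. Thus Lemma~\ref{lem:KK} applies to both $A$ and $B$. We claim that
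\begin{equation}\label{eq:smallN}
|N_\Gamma(S)|\ge n+k-5+13(s-3)\log n.
\end{equation}
Two vertices of $\U\cup\D$ have at most two common neighbors, and at most one if they lie in the same layer.

\medskip\noindent\textbf{Case: }$s\le k/4$. Since $s(s-1)=6+(s-3)(s+2)$,
\[
|N_\Gamma(S)|\ge b+(s-1)k-s(s-1)\ge n+k-5+(s-3)k/2.
\]

\noindent\textbf{Case: }$s>k/4$ and $|B|\ge4$. Four vertices of $B$ give $|N_\Gamma(S)|\ge4b-6\ge\frac54(n+k)$, as $n+k\le3b$. Lemma~\ref{lem:KK} gives $|N_\Gamma(S)|\ge sk/(12\log n)$. Averaging these with weights $4/5$ and $1/5$, we get $|N_\Gamma(S)|\ge n+k+sk/(60\log n)$.

\medskip\noindent\textbf{Case: }$s>k/4$ and $|B|\le3$. Each vertex of $A$ has at most six neighbors in $N_\Gamma(B)$, so
\[
|N_\Gamma(S)|\ge b+|N_\Gamma(A)|-6|A|\ge b+\frac{sk}{8\log n}\ge n+k+\frac{sk}{16\log n}.
\]

In each case~\eqref{eq:smallN} follows from $k\ge\log^7n$. Every small set contains one of the $|\D|\le m$ vertices of $\D$. By Lemmas~\ref{lem:weights} and~\ref{lem:linked}, the total weight is at most
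\[
\sum_{s\ge3}m\,n^{12(s-1)}\,2^{-n-k+5}\,n^{-13(s-3)}\le64\,m\,n^{24}\,2^{-n-k}\le\delta.\qedhere
\]
\end{proof}

\subsection{Large components}

\begin{prop}\label{prop:large}
The large sets in $\mathcal P$ have total weight at most $2^{-n^2}$.
\end{prop}

\begin{proof}
By the definition of $\omega$, we must show that at most $2^{m-n^2}$ sets $I\in\I$ have $S(I)$ equal to a large member of $\mathcal P$. For such an $I$, consider the admissible triple with $A=S(I)\cap\U$ and $B=S(I)\cap\D$. Then $|L_B|\le m/12$.

We check that $q=O(k^{-1/6}\Delta)$. If $q\le m/2$, then the term $j=n$ in Theorem~\ref{thm:stability} equals $q(1-q/m)\ge q/2$, and we are done by Lemma~\ref{lem:container}. Suppose that $q>m/2$. If the edge $w^-w^+$ is not in $M$, then $w\in L_B$, or $w^+$ is an unmatched vertex of $Z$, or $w^+$ is matched to a vertex of $B^*$. By Lemma~\ref{lem:container},
\[
q\le|L_B|+\rho+|B^*|\le3|L_B|+\rho\le m/4+\rho.
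\]
Hence $q\le2\rho\le2\Delta/k$, as required.

Every vertex of $S(I)$ shares a neighbor with a vertex of $T\subseteq S(I)$. As $S(I)$ is $6$-linked, $T$ is $10$-linked. Lemma~\ref{lem:container} also gives
\[
|T|\ge\frac{|L_B|}b\ge\frac{|B|}{2a}\ge\frac{n^2}2.
\]
By Lemma~\ref{lem:linked}, there are at most $2^nn^{20t}$ possible fingerprints of size $t$. Proposition~\ref{prop:count} with $\Delta_0=0$ now bounds the number of sets $I$ by
\[
2^m\sum_{t\ge n^2/2}2^n\,n^{20t}\,n^{-30t}\le2^{m-n^2}.\qedhere
\]
\end{proof}

\subsection{Proofs of the main theorems}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By~\eqref{eq:polymer} and Propositions~\ref{prop:small} and~\ref{prop:large}, we have $|\I_i|\le2^me^{\lambda+2\delta}$ for every $i$. Proposition~\ref{prop:direction} then gives
\[
|\I|\le n\,2^me^{\lambda+2\delta}+2^{m-m/(2000n)}=(1+O(\delta))\,n\,e^\lambda\,2^m.
\]
Proposition~\ref{prop:lower} supplies the matching lower bound.
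\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
By Theorem~\ref{thm:main} and Proposition~\ref{prop:lower}, all but an $O(\delta)$ proportion of $\I$ lies in $\bigcup_i\J_i$, and every member of $\J_i$ has the stated property in direction $i$. A set with the property in two directions misses at most $2n^2$ edges of each of two canonical matchings. By Proposition~\ref{prop:lower}, such sets also form an $O(\delta)$ proportion.

Finally, Proposition~\ref{prop:lower} shows that
\[
\sum_{t\le n^2}\left|\frac{|\J_i^t|}{e^\lambda2^m}-e^{-\lambda}\frac{\lambda^t}{t!}\right|+\sum_{t>n^2}e^{-\lambda}\frac{\lambda^t}{t!}=O(\delta)
\]
for every $i$. Together with $|\I|=(1+O(\delta))ne^\lambda2^m$, this gives the Poisson approximation.
\end{proof}

\section{Concluding remarks}

Some lower bound on $k$ is necessary in Theorem~\ref{thm:main}: by the result of~\cite{BCG} for small $k$, the formula fails for $3\le k\le\log(n/\log^3n)$. We do not determine $\mis(B(n,k))$ for $\log(n/\log^3n)<k<\log^7n$, nor for the symmetric values of $k$. The transition between the two kinds of behavior takes place in this window.

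The exponent $7$ comes from comparing the gain $k^{1/6}$ in Theorem~\ref{thm:stability} with the factor $\log n\log k$ lost in the containers. We have not optimized the exponent $1/6$, and it seems plausible that $1/2$ is the truth. Even that would leave a gap, so reaching $k=O(\log n)$ by this method would also require cheaper containers.

\begin{thebibliography}{99}

\bibitem{BCG} J.~Balogh, C.~Chen, and R.~I. Garcia. Maximal independent sets in the middle two layers of the Boolean lattice. arXiv:2505.00132, 2025.

\bibitem{BTW} J.~Balogh, A.~Treglown, and A.~Zs. Wagner. Applications of graph containers in the Boolean lattice. \emph{Random Structures \& Algorithms}, 49(4):845--872, 2016.

\bibitem{CEK} D.~Christofides, D.~Ellis, and P.~Keevash. An approximate isoperimetric inequality for $r$-sets. \emph{Electronic Journal of Combinatorics}, 20(4):P15, 2013.

\bibitem{Chv} V.~Chv\'atal. A greedy heuristic for the set-covering problem. \emph{Mathematics of Operations Research}, 4(3):233--235, 1979.

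\bibitem{DFR} D.~Duffus, P.~Frankl, and V.~R\"odl. Maximal independent sets in bipartite graphs obtained from Boolean lattices. \emph{European Journal of Combinatorics}, 32(1):1--9, 2011.

\bibitem{Fur} Z.~F\"uredi. The number of maximal independent sets in connected graphs. \emph{Journal of Graph Theory}, 11(4):463--470, 1987.

\bibitem{HT} M.~Hujter and Zs.~Tuza. The number of maximal independent sets in triangle-free graphs. \emph{SIAM Journal on Discrete Mathematics}, 6(2):284--288, 1993.

\bibitem{IK} L.~Ilinca and J.~Kahn. Counting maximal antichains and independent sets. \emph{Order}, 30(2):427--435, 2013.

\bibitem{JP} M.~Jenssen and W.~Perkins. Independent sets in the hypercube revisited. \emph{Journal of the London Mathematical Society}, 102(2):645--669, 2020.

\bibitem{KPstab} J.~Kahn and J.~Park. Stability for maximal independent sets. \emph{Electronic Journal of Combinatorics}, 27(1):P1.59, 2020.

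\bibitem{KP} J.~Kahn and J.~Park. The number of maximal independent sets in the Hamming cube. \emph{Combinatorica}, 42(6):853--880, 2022.

\bibitem{KMS} S.~Khot, D.~Minzer, and M.~Safra. On monotonicity testing and Boolean isoperimetric-type theorems. \emph{SIAM Journal on Computing}, 47(6):2238--2276, 2018.

\bibitem{KS} A.~Korshunov and A.~Sapozhenko. The number of binary codes with distance 2. \emph{Problemy Kibernetiki}, 40:111--130, 1983.

\bibitem{Lov75} L.~Lov\'asz. On the ratio of optimal integral and fractional covers. \emph{Discrete Mathematics}, 13(4):383--390, 1975.

\bibitem{LovBook} L.~Lov\'asz. \emph{Combinatorial Problems and Exercises}. American Mathematical Society, second edition, 2007.

\bibitem{Sap} A.~A. Sapozhenko. On the number of connected subsets with given cardinality of the boundary in bipartite graphs. \emph{Metody Diskretnogo Analiza}, 45:42--70, 1987.

\bibitem{Stein} S.~K. Stein. Two combinatorial covering theorems. \emph{Journal of Combinatorial Theory, Series A}, 16(3):391--397, 1974.

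\bibitem{Tal} M.~Talagrand. Isoperimetry, logarithmic Sobolev inequalities on the discrete cube, and Margulis' graph connectivity theorem. \emph{Geometric and Functional Analysis}, 3(3):295--314, 1993.

\end{thebibliography}

\end{document}
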